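\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\numberwithin{equation}{section}
\setcounter{tocdepth}{1}
\title[Waldspurger's formula from an Eisenstein series]{Waldspurger's formula from an Eisenstein series in two variables}
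\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an inner form $G$ of $\PGL_2$ over a global field and a nonsplit torus $T\subset G$, we compare two specializations of one Eisenstein series on a unitary group in four variables, integrated against a pair of cusp forms. One unfolds to the square of the $T$-period, the other to the Petersson product. This yields a short proof of Waldspurger's formula, with its exact constant, for any character of the torus and in any characteristic. The analysis reduces to Eisenstein series on $\GL_2$ and Bochner's tube theorem, and the local comparison is a change of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The result of Waldspurger}
Waldspurger \cite{Wal} expressed the square of a toric period of a cusp form as a central $L$-value times a product of local integrals. Sakellaridis \cite{Sak1,Sak2} reproved this formula, for the trivial character of the torus, by a non-standard comparison of relative trace formulas. We give a proof that uses neither a trace formula nor the theta correspondence.

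Let $k$ be a global field with adele ring $\A$, let $B$ be a quaternion algebra over $k$, possibly split, and let $E\subset B$ be a separable quadratic field extension of $k$, with idele class character $\eta$. Put $G=B^\times/\Gm$ and $T=E^\times/\Gm$. Every inner form of $\PGL_2$ with a nonsplit torus arises in this way.

Let $\pi=\otimes'_v\pi_v$ be a unitary cuspidal automorphic representation of $B^\times$; as usual, one-dimensional representations are excluded. Let $\chi$ be a unitary idele class character of $E$ whose restriction to $\A^\times$ is inverse to the central character of $\pi$. We use Tamagawa measures, factorized as in \S\ref{ssmeasures}, and write the inner product of $L^2([G])$ on $\pi$ as a product of local inner products. Set
$$\Per(\phi)=\int_{[T]}\chi(t)\phi(t)\,dt,\qquad
\alpha_v(\phi_v,\phi_v')=\int_{T(k_v)}\chi_v(t)\langle\pi_v(t)\phi_v,\phi_v'\rangle\,dt.$$
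Let $L(\pi,\chi,s)$ be the Rankin--Selberg $L$-function of $\pi$ and $\chi$. For $\chi=1$ it is $L(\pi,s)L(\pi\otimes\eta,s)$.

\begin{theorem}[\cite{Wal}]\label{main}
Let $\phi=\otimes_v\phi_v\in\pi$ be a smooth vector, and $S$ a sufficiently large finite set of places. For $v\notin S$ we have
\begin{equation}\label{unr}
\alpha_v(\phi_v,\phi_v)=\frac{\zeta_v(2)L(\pi_v,\chi_v,\frac12)}{L(\eta_v,1)^2L(\pi_v,\Ad,1)},
\end{equation}
and $|\Per(\phi)|^2=\frac12\prod'_v\alpha_v(\phi_v,\phi_v)$, in the sense that
\begin{equation}\label{formula}
|\Per(\phi)|^2=\frac12\cdot\frac{\zeta^S(2)L^S(\pi,\chi,\frac12)}{L^S(\eta,1)^2L^S(\pi,\Ad,1)}\prod_{v\in S}\alpha_v(\phi_v,\phi_v).
\end{equation}
\end{theorem}

The case $\chi=1$ is the theorem stated in the introduction of \cite{Sak2}. We do not reprove the identity of trace formulas through which it is reached there.

\subsection{Lines and planes}
The reduced norm $\n$ is a Hermitian form on the $E$-vector space $B$. Give $W=B\oplus B$ the form $\n(x)-\n(y)$, and consider the Eisenstein series which sums over the isotropic flags $\ell\subset\Lambda$ in $W$, with a variable $s$ for the line $\ell$ and a variable $z$ for the plane $\Lambda$. Let $I(s,z)$ be its integral against $\bar\phi\otimes\phi$.

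At $z=0$ only the sum over lines is left. A generic isotropic line has stabilizer $T\times T$, so $I(s,0)$ involves $|\Per(\phi)|^2$. In the residue at $s=2$ only the sum over planes is left. A generic isotropic plane has stabilizer $G$, so $\Res_{s=2}I(s,z)$ involves $\langle\phi,\phi\rangle$. The two specializations meet at $(2,0)$, and near this point we show that
$$I(s,z)=\frac{s+2z-2}{(s-2)(s+z-2)}\times(\mbox{a holomorphic function}).$$
Hence the two ways of reaching $(2,0)$ give answers in the ratio $1:2$. Written out, this is \eqref{formula}.

\subsection{Relation to other methods}
The proof by theta series (\cite{Wal}, \cite{YZZ}, and \cite{CW} for function fields) uses the Weil representation, the Shimizu lift, and Siegel--Weil formulas for binary and ternary quadratic forms. The proofs by relative trace formulas, beginning with Jacquet's \cite{Jac86}, need a transfer of orbital integrals, a fundamental lemma and a spectral decomposition. In \cite{Sak2} the local factors are then identified through the Plancherel formula and the equality of formal degrees. None of these is used below, and neither is multiplicity one, local or global. We compute no local integral at a ramified or Archimedean place, and split and division algebras are treated together.

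Most of the ideas have precedents.
\begin{itemize}
\item The integral attached to planes is the doubling integral of Piatetski-Shapiro and Rallis \cite{GPR}.
\item The relation between the two specializations is, in substance, a first term identity in the sense of Kudla and Rallis \cite{KR}. For unitary groups it is due to Ichino \cite{Ich}; see the case $n=2$, $r=1$ of \cite[Theorem 3.5(ii)]{Xio}. We do not quote it, but prove what we need in \S\ref{sec:two}. Deriving such identities from a Borel Eisenstein series is a known method, see \cite{Ike,HS}. So is continuing that series by rank one functional equations and convexity \cite[Appendix III]{Lan}.
\item Translated into theta lifts, our comparison would be that of the Rallis inner product formula with the Rankin--Selberg formula for the norm of a lift. This is the kind of route by which Gan and Wan \cite{GW} factorize orthogonal periods.
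\item The closest proof of the formula itself is that of Wen \cite{Wen}, for split $G$, trivial $\chi$ and number fields. It also compares two expressions for a residue of an integral in two variables, with stabilizers $T\times T$ and $G$. It uses a twelve-dimensional prehomogeneous space, the truncated Eisenstein series on $\GL_4$ induced from $\pi\boxtimes\pi$, and a residue identity for local orbital integrals. Here the Eisenstein series does not depend on $\pi$, nothing is truncated, and the local step is Fubini's theorem.
\end{itemize}

\subsection{Notation and standard facts}\label{ssnotation}
\begin{itemize}
\item For a group $X$ over $k$ we put $X_v=X(k_v)$, $X_S=\prod_{v\in S}X_v$ and $[X]=X(k)\backslash X(\A)$. At a finite place, $\oo_v$ is the ring of integers, $\varpi_v$ a uniformizer and $q_v$ the order of the residue field. An exponent $S$ denotes a partial Euler product, and $\zeta^S(1)^*=\Res_{s=1}\zeta^S(s)$.
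\item For a global field $F$ and $w\in\A_F^m$, we let $\|w\|$ be the product over the places of $F$ of $\max_i|w_i|$ (finite places), $(\sum w_i^2)^{1/2}$ (real places) and $\sum w_i\bar w_i$ (complex places).
\item We write $B=E\oplus Ej$, with $je=\bar ej$ for $e\in E$ and $j^2\in k^\times$. The group of elements of norm one is $B^1$.
\item The set $S$ contains the Archimedean places. For $v\notin S$, we require that $E_v$ and $\chi_v$ are unramified and $j^2$ is a unit, so that $\oo_{B_v}:=\oo_{E_v}\oplus\oo_{E_v}j\simeq M_2(\oo_v)$, and that $\phi_v$ is a unit vector fixed by $\oo_{B_v}^\times$. We enlarge $S$ in \S\ref{ssmeasures} and \S\ref{ssdefinition}.
\end{itemize}

We take for granted two facts which give a meaning to the terms of \eqref{formula}. First, $L^S(\pi,\chi,s)$ and $L^S(\pi,\Ad,s)$ are meromorphic; the former is regular at $\frac12$, and the latter is regular and nonzero at $1$ \cite{JL,Jac72}. Second, let $\|g\|_G$ be the larger of the operator norms of conjugation by $g$ and by $g^{-1}$ on $B_v$. Then for some $\epsilon=\epsilon_v\in(0,1]$,
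\begin{equation}\label{decay}
|\langle\pi_v(g)\phi_v,\phi_v\rangle|\ll\|g\|_G^{-\epsilon}.
\end{equation}
Indeed, when $G_v$ is not compact, $\pi_v$ is infinite-dimensional by strong approximation, and the bound follows from the classification of the unitary dual of $\GL_2$.

We also use Tate's thesis and the rapid decay of cusp forms. The other classical results are stated where they are needed.

\part{Eisenstein series}

\section{Generalities and the rank one case.}

\subsection{The groups}\label{ssgroups}
Consider $B$ as a left $E$-vector space. The $E$-component of $x\bar y$ is a nondegenerate Hermitian form, with orthogonal basis $1,j$, whose value at $(x,x)$ is $\n(x)$. The group $R=(E^\times\times B^\times)/\Gm$ acts on the right by similitudes:
$$x\cdot(e,b)=e^{-1}xb,\qquad\mbox{with factor }\ \nu(e,b)=\n(b)/\n(e).$$
Its quotient by the scalars $E^\times$ is $G$. We embed $B^\times$ in $R$ by $b\mapsto(1,b)$, and $T$ by $t\mapsto\tilde t=(t,t)$. Then $\tilde T$ is the stabilizer of $1\in B$, and
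$$R=\tilde T\ltimes B^\times,\qquad U:=\ker\nu=\tilde T\ltimes B^1.$$
Every similitude belongs to $R$. Indeed, after composing with an element of $B^\times$ it fixes $1$. It then multiplies $j$ by an element of $E$ of norm one, which is $\bar t/t$ for some $t$ by Hilbert 90, so it equals $\tilde t$.

Let $\GG$ be the similitude group of $W=B\oplus B$ with the form $\n(x)-\n(y)$, and denote its similitude factor by $\nu$ as well. It has the subgroups
$$H=\{(h_1,h_2)\in R^2:\nu(h_1)=\nu(h_2)\},\qquad C=\{(x,y)\in(B^\times)^2:\n(x)=\n(y)\},$$
and $H=(\tilde T\times\tilde T)\ltimes C$. We also regard $C$ as a subset of $W$, the orbit of $(1,1)$.

Extend $\phi$ to $R(\A)$ by $\phi(e,b)=\chi(e)\phi(b)$. Right translation, written $\phi\mapsto h\phi$, makes $(e,b)$ act on $\pi$ by the unitary operator $\chi(e)\pi(b)$. Put
$$\varphi(h_1,h_2)=\overline{\phi(h_1)}\,\phi(h_2),\qquad\mbox{a function on }\ [\bar H]:=\A_E^\times H(k)\backslash H(\A).$$
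The group $\bar H=H/E^\times$ is an extension of $G\times G$ by an anisotropic torus, so $\varphi$ is rapidly decreasing on $[\bar H]$.

\subsection{Measures}\label{ssmeasures}
Give $\A$, $\A_E$ and $B_\A$ the Haar measures for which the rational points have covolume one. Factorize them so that $\oo_v$, $\oo_{E_v}$ and $\oo_{B_v}$ have volume one for $v\notin S$. On $k_v^\times$, $E_v^\times$ and $B_v^\times$ use
$$d^\times a=|a|^{-1}da,\qquad d^\times e=|\n(e)|^{-1}de,\qquad d^\times x=|\n(x)|^{-2}dx.$$
On $\A^\times$ and $B_\A^\times$, multiply the factor at each $v\notin S$ by $\zeta_v(1)$, and divide the product by $\zeta^S(1)^*$. On $\A_E^\times$ do the same with the zeta function of $E$. The groups $G$ and $T$ get the quotient measures, locally and globally; the global ones are the Tamagawa measures. For $F=k$ or $E$, Tate's thesis gives
\begin{equation}\label{Tate}
\Res_{s=0}\int_{a\in F^\times\backslash\A_F^\times,\ |a|\le1}|a|^s\,d^\times a=1.
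\end{equation}

Fix any Haar measure $db=\prod_v db_v$ on $B^1(\A)$ with $\Vol B^1(\oo_v)=1$ for $v\notin S$. Locally and globally, define Haar measures on $R$, $U$ and $C$ by
$$d(\tilde tx)=dt\,d^\times x,\qquad du=dt\,db\ \ (u=\tilde tb),\qquad dc=d^\times x\,db\ \ (c=(x,xb)).$$
The first is $d^\times e\,d^\times b/d^\times a$ in the coordinates $(e,b)$, so its quotient by the measure on the scalars is that of $G$. On $H$ we use
\begin{equation}\label{dh}
dh=dh_1\,du=dt_1\,dt_2\,dc,\qquad\mbox{for }\ h=(h_1,h_1u)=(\tilde t_1,\tilde t_2)c.
\end{equation}
The two expressions agree: if $h_1=\tilde t_1x$ and $u=\tilde tb$, then $h_1u=\tilde t_1\tilde t\cdot x\cdot(x^{-1}t^{-1}xt)b$, and the commutator lies in $B^1$. The space $[\bar H]$ gets the quotient measure. For $v\notin S$ we have
\begin{equation}\label{localvolumes}
\Vol C(\oo_v)=\frac1{\zeta_v(1)\zeta_v(2)},\qquad\Vol U(\oo_v)=\frac1{L(\eta_v,1)}.
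\end{equation}
With the global normalizing factors included,
\begin{equation}\label{volumes}
\Vol\prod_{v\notin S}C(\oo_v)=\frac1{\zeta^S(1)^*\zeta^S(2)},\qquad\Vol\prod_{v\notin S}U(\oo_v)=\frac1{L^S(\eta,1)}.
\end{equation}

\subsection{The rank one case}
Let $F=k$ or $E$, let $P_0\subset\GL_2$ be the upper triangular subgroup, and put $\rho(g)=\|(0,1)g\|^2/|\det g|$. Let $f$ range over the functions on $P_0(\A_F)\backslash\GL_2(\A_F)$ whose types under the standard maximal compact subgroup lie in a fixed finite set. For $\Re\lambda>1$ set
$$\Eis(g;f,\lambda)=\sum_{\gamma\in P_0(F)\backslash\GL_2(F)}f(\gamma g)\rho(\gamma g)^{-\lambda}.$$

\begin{lemma}\label{rankone}
Let $M(\lambda)$ be the standard intertwining operator.
\begin{enumerate}
\item[(a)] There is a nonzero entire function $d$ such that $d(\lambda)\Eis(g;f,\lambda)$ and $d(\lambda)M(\lambda)f$ are entire, and $\Eis(g;f,\lambda)=\Eis(g;M(\lambda)f,1-\lambda)$.
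\item[(b)] For $\tau>1$ we have $|d(\lambda)\Eis(g;f,\lambda)|\ll\sup|f|\cdot\Eis(g;1,\tau)$, uniformly in $g$, in $f$, and for $\lambda$ in a compact subset of the strip $1-\tau<\Re\lambda<\tau$.
\item[(c)] $\Eis(g;f,\lambda)$ has at most a simple pole at $\lambda=1$, and vanishes at $\lambda=\frac12$. Moreover, $\Eis(g;1,0)=1$.
\item[(d)] For a Schwartz function $\Psi$ on $\A_F^2$,
$$\Res_{s=2}\int_{F^\times\backslash\A_F^\times}\sum_{0\ne w\in F^2}\Psi(aw)|a|^s\,d^\times a=\int_{\A_F^2}\Psi(w)\,dw.$$
\end{enumerate}
\end{lemma}

\begin{proof}
All of this is classical; see \cite[\S19]{Jac72}, and \cite[IV.1]{MW} for (a). We recall the reasons for (b)--(d). Put $y=|a^2\det g|$ and $\theta_\Psi(g)=\sum_{w\ne0}\Psi(wg)$, and let $\hat\Psi$ be the symplectic Fourier transform. By Poisson summation, the integral $Z=\int\theta_\Psi(ag)y^\lambda d^\times a$ over $F^\times\backslash\A_F^\times$ equals
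$$\int_{y>1}\theta_\Psi(ag)y^\lambda+\int_{y\ge1}\theta_{\hat\Psi}(ag)y^{1-\lambda}+\hat\Psi(0)\int_{y\le1}y^{\lambda-1}-\Psi(0)\int_{y\le1}y^\lambda.$$
The first two terms are entire. By \eqref{Tate}, the only possible real poles of $Z$ are simple ones at $1$ and $0$, with residues $\frac12\hat\Psi(0)$ and $-\frac12\Psi(0)$. This gives (d). In the strip of (b), the first two terms are $\ll\Eis(g;1,\tau)$. The last two are bounded in $g$ away from their poles, and $\Eis(g;1,\tau)\gg1$ by reduction theory.

For a factorizable $f$, one can choose $\Psi$ so that $Z=\gamma(\lambda)\zeta_F^\Sigma(2\lambda)\Eis(g;f,\lambda)$. Here $\Sigma$ is a finite set of places, and $\gamma$ is a product of exponentials and Gamma factors with no zero or pole in $\Re\lambda>0$. (Take $\Psi_v$ supported on primitive vectors at the finite places of $\Sigma$, and equal to a homogeneous polynomial times a Gaussian at the infinite ones.) This gives (b) and the assertion at $\lambda=1$. The zero at $\frac12$ comes from the pole of $\zeta_F^\Sigma(2\lambda)$. For $f=1$ take the standard spherical $\Psi$. The factor in front of $\Eis$ is then $\int_{\A_F^\times}\Psi(0,a)|a|^{2\lambda}d^\times a$, which has the same residue at $0$ as $Z$. Hence $\Eis(g;1,0)=1$.
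\end{proof}

\section{The Eisenstein series in two variables}\label{sec:two}

\subsection{Definition and statement}\label{ssdefinition}
The diagonal of $W$ is totally isotropic. So $W$ has a basis $w_1,\dots,w_4$ with Gram matrix $\delta\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$, where $\delta\in E^\times$ and $\bar\delta=-\delta$. Enlarge $S$ so that it is a basis of $\oo_{B_v}^2$ for $v\notin S$. We use it to define $\|\cdot\|$ on the adelic points of the $E$-spaces $W$ and $\wedge^2W$.

Let $Q\subset\GG$ be the stabilizer of the line $\ell_0=Ew_1$, and $P$ that of the plane $\Lambda_0=Ew_1+Ew_2$. Let $K$ be the intersection of $\GG(\A)$ with the standard maximal compact subgroup of $\GL_4(\A_E)$. The Iwasawa decomposition reads $\GG(\A)=(P\cap Q)(\A)K$. Define the heights
$$r_1(g)=\frac{\|w_1g\|}{|\nu(g)|},\qquad r_2(g)=\frac{\|w_1g\wedge w_2g\|}{|\nu(g)|^2}.$$
They are invariant under scalars and under $K$ on the right. On the left, $r_1$ is invariant under $Q(k)$ and $r_2$ under $P(k)$.

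Let $\mathcal V$ be the finite-dimensional space of functions on $(P\cap Q)(\A)\backslash\GG(\A)$ whose $K$-types lie in a fixed finite set. For $f\in\mathcal V$ put
\begin{align*}
\mathcal E(g;f,s,z)&=\sum_{\gamma\in(P\cap Q)(k)\backslash\GG(k)}f(\gamma g)\,r_1(\gamma g)^{-s}\,r_2(\gamma g)^{-z},\\
I(f;s,z)&=\int_{[\bar H]}\varphi(h)\,\mathcal E(h;f,s,z)\,dh.
\end{align*}
The modular character of $P\cap Q$ is $r_1^{-2}r_2^{-1}$. By Godement's criterion \cite[II.1.5]{MW}, the series converges absolutely, to a function of moderate growth, when $(\Re s,\Re z)$ lies in
$$\Omega_0=\{s>2,\ z>1\}\subset\RR^2.$$
Hence $I$ is holomorphic over $\Omega_0$. Here and below, ``over $\Omega$'' means ``on the tube $\Omega+i\RR^2$''.

\begin{theorem}\label{shape}
The function $I(f;s,z)$ extends meromorphically to $\CC^2$. If $f$ is left $Q(\A)$-invariant, then
$$I(f;s,z)=\frac{s+2z-2}{(s-2)(s+z-2)}\,J(f;s,z),$$
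with $J$ holomorphic in a neighborhood of $(2,0)$.
\end{theorem}

\subsection{Summation in stages}
Consider the reflections
$$\sigma_1(s,z)=(2-s,\ s+z-1),\qquad\sigma_2(s,z)=(s+2z-1,\ 1-z),$$
which preserve $s+2z$ and $s+z$, respectively. Let $\Omega_i$ be the union of the segments joining a point of $\Omega_0$ to its image under $\sigma_i$. Explicitly,
$$\Omega_1=\{z>1,\ s+z>2,\ s+2z>4\},\qquad\Omega_2=\{s>2,\ s+z>3,\ s+2z>3\}.$$

\begin{lemma}\label{stages}
There are meromorphic families $M_1,M_2$ of endomorphisms of $\mathcal V$, and nonzero entire functions $d_1,d_2$ with $d_iM_i$ entire, such that:
\begin{enumerate}
\item $d_1(s)I$ extends holomorphically over $\Omega_1$, and there
$$I(f;s,z)=I(M_1(s)f;\sigma_1(s,z)).$$
The function $I$ has at most a simple pole along $s=2$, and vanishes along $s=1$.
\item $d_2(z)I$ extends holomorphically over $\Omega_2$, and there
$$I(f;s,z)=I(M_2(z)f;\sigma_2(s,z)).$$
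The function $I$ has at most a simple pole along $z=1$. It has no pole along $z=0$ if $f$ is left $Q(\A)$-invariant.
\end{enumerate}
In {\rm(1)}, values and residues may be computed under the integral sign, term by term in the sum over $P(k)\backslash\GG(k)$. The same holds in {\rm(2)} for the sum over $Q(k)\backslash\GG(k)$.
\end{lemma}

\begin{proof}
We have
$$r_1^{-s}r_2^{-z}=r_2^{-(s+2z)/2}\,(r_1^2/r_2)^{-s/2}=r_1^{-(s+z)}\,(r_2/r_1)^{-z}.$$
The group $P$ acts on $\Lambda_0$ through $\GL_2$ over $E$. On $P(\A)$, the function $r_2$ is a character, and $r_1^2/r_2$ is the pullback of $\rho$.

The group $Q$ acts on $\ell_0^\perp/\ell_0$, with basis $w_2,w_4$, by similitudes. These are the products $em$ of a scalar $e$ and a matrix $m\in\GL_2$ over $k$, and $\nu(em)=\n(e)\det m$. Thus $Q$ maps onto $\PGL_2$ over $k$. On $Q(\A)$, the function $r_1$ is a character, and $r_2/r_1$ is the pullback of $\rho$, because the norm over $E$ of a vector in $\A^2$ is the square of its norm over $k$. In both cases $P\cap Q$ is the preimage of the Borel subgroup.

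Sum first over $(P\cap Q)(k)\backslash P(k)$, or over $(P\cap Q)(k)\backslash Q(k)$. Write $\gamma g=p\kappa$ with $\kappa\in K$ and $p$ in $P(\A)$, resp.\ $Q(\A)$, and put $f_\kappa=f(\cdot\,\kappa)$. Over $\Omega_0$ we obtain
\begin{align*}
\mathcal E(g;f,s,z)&=\sum_{\gamma\in P(k)\backslash\GG(k)}r_2(p)^{-(s+2z)/2}\Eis(p;f_\kappa,s/2)\\
&=\sum_{\gamma\in Q(k)\backslash\GG(k)}r_1(p)^{-(s+z)}\Eis(p;f_\kappa,z).
\end{align*}
Let $d_i$ and $M_i$ come from Lemma \ref{rankone}(a) for the $i$-th line. The intertwining operator is an integral over a root subgroup and commutes with $K$, so it acts on $\mathcal V$.

A point of $\Omega_i$ lies strictly between some $(s_0,z_0)\in\Omega_0$ and its reflection. Over this point, Lemma \ref{rankone}(b) bounds $d_i$ times the $i$-th sum, term by term, by a multiple of $\mathcal E(g;1,s_0,z_0)$. On a small neighborhood, the sum of two such series is a uniform majorant. It has moderate growth, so it is integrable against $|\varphi|$. This gives the continuation and, by Cauchy's formula, the last assertion of the lemma.

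The rest follows term by term from Lemma \ref{rankone}(a) and (c). For the line $z=0$, note that $f_\kappa$ is constant on $Q(\A)$ when $f$ is left $Q(\A)$-invariant.
\end{proof}

\subsection{Continuation to $s=2$ and $z=0$}
We use Bochner's tube theorem \cite[Theorem 2.5.10]{Hor}: a function holomorphic over a connected open subset of $\RR^n$ extends holomorphically over its convex hull.

\begin{proof}[Proof of Theorem \ref{shape}]
Consider the chain of convex open sets
$$\sigma_2\Omega_1,\qquad\Omega_2,\qquad\Omega_1,\qquad\sigma_1\Omega_2.$$
Since $\Omega_1\cap\Omega_2=\Omega_0$, consecutive sets meet in $\sigma_2\Omega_0$, $\Omega_0$ and $\sigma_1\Omega_0$. There are no other intersections, as $\sigma_2\Omega_1\subset\{z<0\}$ and $\sigma_1\Omega_2\subset\{s<0,\ z>2\}$. Define $I$ over $\sigma_2\Omega_1$ by the functional equation (2) of Lemma \ref{stages}, and over $\sigma_1\Omega_2$ by (1). These definitions agree with the previous ones on the overlaps, and
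\begin{equation}\label{entire}
d_1(s)\,d_2(z)\,d_1(s+2z-1)\,d_2(s+z-1)\,I(f;s,z)
\end{equation}
is holomorphic over the union of the four sets. The union is connected. It contains rays in the directions $(1,1)$, $(4,-3)$ and $(-3,2)$, and $(1,1)+5(4,-3)+7(-3,2)=0$, so its convex hull is $\RR^2$. Therefore \eqref{entire} is entire, and both functional equations hold on $\CC^2$.

It follows that near $(2,0)$ the poles of $I$ lie on the four lines
$$s=2,\qquad z=0,\qquad s+z=2,\qquad s+2z=2.$$
The order of a meromorphic function along a complex line can be read off near any point of that line. By Lemma \ref{stages}, the order of $I$ is at least $-1$ along the first line, and at least $0$ along the second if $f$ is $Q(\A)$-invariant. The reflection $\sigma_1$ takes the third line to $z=1$, and $M_1(s)$ is regular at its generic point; so the order along it is at least $-1$. In the same way $\sigma_2$ takes the fourth line to $s=1$, so the order along it is at least $1$. Hence $J$ has no polar divisor through $(2,0)$, and is holomorphic there.
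\end{proof}

\part{Periods}

\section{Unfolding}

\subsection{The global identity}
Let $\Phi=\otimes_v\Phi_v$ be a $K$-finite Schwartz function on $W_\A$, with $\Phi_v$ the characteristic function of $\oo_{B_v}^2$ for $v\notin S$. For $u\in U(\A)$, the integral of $\Phi$ over the graph of $u$ and the height of that graph are
$$\Phi^\natural(u)=\int_{B_\A}\Phi(x,x\cdot u)\,dx,\qquad r(u)=\|(1,1\cdot u)\wedge(j,j\cdot u)\|.$$
Both are products of local factors $\Phi_v^\natural$ and $r_v$.

\begin{proposition}\label{global}
The integrals
\begin{align*}
\mathcal A(s)&=\int_{C(\A)}\Phi(x,y)\,|\n(x)|^s\,\Per(y\phi)\overline{\Per(x\phi)}\,dc,\\
\mathcal B(z)&=\int_{U(\A)}r(u)^{-z}\,\Phi^\natural(u)\,\langle u\phi,\phi\rangle\,du
\end{align*}
converge absolutely for $\Re s,\Re z\gg0$. They extend meromorphically to $\Re s>1$ and to $z\in\CC$. The function $\mathcal B$ is regular at $0$, and
$$\mathcal B(0)=2\Res_{s=2}\mathcal A(s).$$
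\end{proposition}

\subsection{Orbits}
We first describe the isotropic vectors and planes of $W$.

\begin{lemma}\label{orbits}
The set $C(k)$ is the $H(k)$-orbit of the vector $(1,1)$, whose stabilizer is $\tilde T\times\tilde T$. The graphs of the elements of $U(k)$ form the orbit of the diagonal plane, whose stabilizer is the diagonal copy of $R$.

Every other nonzero isotropic vector or totally isotropic plane is fixed pointwise by a group $N\times1$ or $1\times N$ which is normal in its stabilizer, where $N$ is the unipotent radical of a Borel subgroup of $B^\times$.
\end{lemma}

\begin{proof}
The first two statements are clear from \S\ref{ssgroups}. Suppose that $y\ne0$ and $\n(y)=0$. Then $B=M_2(k)$, and $Ey=By$ consists of the matrices whose rows lie in the row space of $y$. So the stabilizer of $Ey$ in $R$ is the preimage of a Borel subgroup of $G$, and its unipotent radical $N\subset B^1$ fixes $Ey$ pointwise.

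A nonzero isotropic vector outside $C(k)$ has such a $y$ as one of its coordinates, which settles the case of vectors. A totally isotropic plane $\Lambda$ which is not a graph meets $0\oplus B$ in an isotropic line $0\oplus Ey$. The stabilizer of $\Lambda$ preserves this line. Moreover $\Lambda$ lies in its orthogonal complement $B\oplus Ey$, which $1\times N$ fixes pointwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
For $\Re s>1$ put
$$f_s(g)=r_1(g)^s\int_{\A_E^\times}\Phi(ew_1g)\,|\nu(eg)|^s\,d^\times e.$$
This function is left $Q(\A)$-invariant, and varies holomorphically in a fixed space $\mathcal V$. Theorem \ref{shape} gives, for $z$ near $0$,
$$\Res_{s=2}I(f_s;s,0)=J(f_2;2,0),\qquad\Res_{s=2}I(f_s;s,z)=2J(f_2;2,z).$$
So it suffices to prove that $I(f_s;s,0)=\mathcal A(s)$ for $\Re s\gg0$, and that $\Res_{s=2}I(f_s;s,z)=\mathcal B(z)$ for $\Re z\gg0$. The sums below, even with $|\Phi|$ in place of $\Phi$, are then bounded by multiples of the convergent Eisenstein series $\sum r_1(\gamma h)^{-\Re s}$ and $\sum r_2(\gamma h)^{-1-\Re z}$, so that all the integrals converge absolutely.

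\emph{Lines.} By Lemma \ref{stages} and the identity $\Eis(g;1,0)=1$, at $z=0$ only the sum over $Q(k)\backslash\GG(k)$ remains. Combining the integral over $\A_E^\times$ with the one over $[\bar H]$, we get
$$I(f_s;s,0)=\int_{H(k)\backslash H(\A)}\varphi(h)\,|\nu(h)|^s\sum_{w}\Phi(wh)\,dh,$$
where $w$ runs over the nonzero isotropic vectors of $W$. Unfold orbit by orbit. For an orbit other than $C(k)$, Lemma \ref{orbits} lets us integrate $\varphi$ over $[N]$ first, and the result is zero by cuspidality. The orbit $C(k)$ gives $\mathcal A(s)$, by the second expression in \eqref{dh}.

\emph{Planes.} The terms of $\mathcal E(h;f_s,s,z)$ belonging to a plane $\Lambda=\Lambda_0\gamma$ add up to
$$r_2(\gamma h)^{-z}\,|\nu(h)|^s\int_{E^\times\backslash\A_E^\times}\sum_{0\ne w\in\Lambda}\Phi(ewh)\,|\n(e)|^s\,d^\times e.$$
By Lemma \ref{rankone}(d), the residue of this at $s=2$ is
\begin{equation}\label{planeterm}
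r_2(\gamma h)^{-z}\,|\nu(h)|^2\int_{\Lambda_\A}\Phi(wh)\,dw.
\end{equation}
Sum over $\Lambda$, integrate against $\varphi$ and unfold. As before, only the orbit of the diagonal survives. An element $h_1\in R(\A)$ acts on $B_\A$ with a determinant of absolute value $|\nu(h_1)|^2$. Hence, for the diagonal plane and $h=(h_1,h_1u)$, the expression \eqref{planeterm} equals $r(u)^{-z}\Phi^\natural(u)$. The integral of $\varphi(h_1,h_1u)$ over $h_1\in[G]$ is $\langle u\phi,\phi\rangle$. By the first expression in \eqref{dh} we obtain $\mathcal B(z)$.
\end{proof}

\section{The formula of Waldspurger}

\subsection{Local periods}
The following lemma is the whole local comparison.

\begin{lemma}\label{Fubini}
At every place $v$,
$$\int_{U_v}\Phi_v^\natural(u)\,\langle u\phi_v,\phi_v\rangle\,du=\int_{C_v}\Phi_v(x,y)\,|\n(x)|^2\,\alpha_v(y\phi_v,x\phi_v)\,dc,$$
provided that one side, written out as a multiple integral, converges absolutely. The other side then converges absolutely as well.
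\end{lemma}

\begin{proof}
The left side is an integral over $(x,u)\in B_v^\times\times U_v$, with $dx=|\n(x)|^2d^\times x$. For fixed $x$, substitute
$$u=x^{-1}\tilde t\,xb=\tilde t\cdot(t^{-1}x^{-1}tx)b,\qquad t\in T_v,\ b\in B_v^1.$$
The second form shows that this is a bijection with $du=dt\,db$. With $y=xb$, the first form gives $x\cdot u=y$ and $\langle u\phi_v,\phi_v\rangle=\langle\tilde ty\phi_v,x\phi_v\rangle$. Now integrate over $t$.
\end{proof}

We choose the $\Phi_v$, for $v\in S$, so that the lemma applies. Since $\|x^{-1}ty\|_G\ge\|t\|_G/(\|x\|_G\|y\|_G)$ and $\|t\|_G^{-\epsilon}$ is integrable on $T_v$, the bound \eqref{decay} gives
\begin{equation}\label{alphabound}
\int_{T_v}|\langle\tilde ty\phi_v,x\phi_v\rangle|\,dt\ll\|x\|_G\|y\|_G.
\end{equation}
It also shows that $\alpha_v(y\phi_v,x\phi_v)$ is continuous in $(x,y)$.

At an Archimedean place, $|\n(x)|^2\|x\|_G\|y\|_G$ is bounded on $C_v$ by a polynomial in $(x,y)$. Moreover, for a large integer $\mu$, the measure $|\n(x)|^{2\mu}dc$ is tempered on $W_v$; indeed $\n(x)b=\bar xy$, and $B_v^1$ has polynomial volume growth. Fix such a $\mu$. From now on:
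\begin{itemize}
\item for finite $v\in S$, we take $\Phi_v\in C_c^\infty(B_v^\times\times B_v^\times)$;
\item for Archimedean $v$, we take $\Phi_v=|\n(x)|^{2\mu}\Psi_v$, where $\Psi_v$ is a polynomial times a fixed $K$-invariant Gaussian.
\end{itemize}
Then $\Phi$ is $K$-finite, because $|\n(x)|^{2\mu}$ is a polynomial on the real vector space $W_v$. By \eqref{alphabound}, Lemma \ref{Fubini} applies at each $v\in S$.

\subsection{Unramified calculation}
Let $v\notin S$ and $q=q_v$. Let $X_m$ be the set of cosets $b\oo_{B_v}^\times\subset\oo_{B_v}$ with $|\n(b)|=q^{-m}$, and $Y_m$ the analogous set for $\oo_{E_v}$. Define $a_m$ and $c_m$ by
$$\sum_{b\in X_m}b\phi_v=q^{m/2}a_m\phi_v,\qquad c_m=\sum_{e\in Y_m}\chi_v(e).$$
By Hecke's formulas, $\sum a_mq^{-ms}=L(\pi_v,s)$ and $\sum c_mq^{-ms}=L(\chi_v,s)$. Write these as $\prod_{i=1}^2(1-\xi_iq^{-s})^{-1}$ and $\prod_{i=1}^2(1-\beta_iq^{-s})^{-1}$. Then $\xi_1\xi_2\beta_1\beta_2=\eta_v(\varpi_v)$ by our assumption on $\chi$, and $\{\bar\xi_i\}=\{\xi_i^{-1}\}$ because $\pi_v$ is unitary. Cauchy's identity
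$$\sum_{m\ge0}a_mc_mX^m=\frac{1-\xi_1\xi_2\beta_1\beta_2X^2}{\prod_{i,l}(1-\xi_i\beta_lX)},$$
applied also with $\bar a_m$ in place of $c_m$, gives
\begin{equation}\label{Cauchy}
\sum_m\frac{|a_m|^2}{q^{ms}}=\frac{\zeta_v(s)L(\pi_v,\Ad,s)}{\zeta_v(2s)},\qquad\sum_m\frac{a_mc_m}{q^{ms}}=\frac{L(\pi_v,\chi_v,s)}{L(\eta_v,2s)}.
\end{equation}

\begin{lemma}\label{unramified}
For any sesquilinear form $\omega$ on $\pi_v$ we have, as power series in $q^{-s}$,
$$\int_{C_v}\Phi_v(x,y)|\n(x)|^s\omega(y\phi_v,x\phi_v)\,dc=\Vol C(\oo_v)\frac{\zeta_v(s-1)L(\pi_v,\Ad,s-1)}{\zeta_v(2s-2)}\,\omega(\phi_v,\phi_v),$$
and the series converges for $\Re s\ge2$. For $\Re z\ge0$ we have, with absolute convergence,
$$\int_{U_v}r_v(u)^{-z}\Phi_v^\natural(u)\langle u\phi_v,\phi_v\rangle\,du=\Vol U(\oo_v)\frac{L(\pi_v,\chi_v,\frac12+z)}{L(\eta_v,1+2z)\,\zeta_v(2+2z)}.$$
\end{lemma}

\begin{proof}
The norm maps $\oo_{B_v}^\times$ onto $\oo_v^\times$. Hence the cosets of $C(\oo_v)$ in the support of $\Phi_v$ are indexed by $\bigsqcup_mX_m\times X_m$. The first integral is thus $\Vol C(\oo_v)\sum_m|a_m|^2q^{m(1-s)}\omega(\phi_v,\phi_v)$, and \eqref{Cauchy} applies.

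For the same reason, $U_v/U(\oo_v)$ is indexed by the pairs $(e,b)\in\bigsqcup_mY_m\times X_m$ which are not both divisible by $\varpi_v$. Let $u=(e,b)$ represent such a pair, with $\n(e)=\n(b)$ and $b=b_1+b_2j$. In the basis $1,j$ we have
$$u=e^{-1}\begin{pmatrix}b_1&b_2\\j^2\bar b_2&\bar b_1\end{pmatrix},\qquad\det u=\bar e/e.$$
The coordinates of $(1,1\cdot u)\wedge(j,j\cdot u)$ are, up to sign, $1$, $\det u$ and the entries of $u$. Up to units, they are $e^{-1}$ times $e,\bar e,b_1,\bar b_1,b_2,\bar b_2$. These six elements generate an ideal of $\oo_{E_v}$ which is stable under conjugation and not divisible by $\varpi_v$, hence the unit ideal. So $r_v(u)=|\n(e)|^{-1}=q^m$.

Next, $\Phi_v^\natural(u)$ is the volume of $\{x\in\oo_{B_v}:x\cdot u\in\oo_{B_v}\}$. A place of $E$ above $v$, at which $u$ has elementary divisors $u_1,u_2$, contributes to it the factor $\max(1,|u_1|,|u_2|,|u_1u_2|)^{-1}$. So $\Phi_v^\natural(u)=r_v(u)^{-1}=q^{-m}$.

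Multiplying $(e,b)$ by $\varpi_v$ adds $2$ to $m$ and does not change its action on $\pi_v$. We may therefore drop the divisibility condition at the cost of a factor $\zeta_v(2+2z)$. The second integral becomes
$$\frac{\Vol U(\oo_v)}{\zeta_v(2+2z)}\sum_mq^{-m(1+z)}\,c_m\,q^{m/2}a_m,$$
and \eqref{Cauchy} applies again.

As for convergence, $\#Y_m\le m+1$. The set $X_m$ is a union of at most $m+1$ double cosets, indexed by integers $0\le i\le m$; the $i$-th consists of at most $2q^i$ cosets, on which $\|b\|_G\gg q^i$. By \eqref{decay},
$$q^{m/2}|a_m|\le\sum_{b\in X_m}|\langle b\phi_v,\phi_v\rangle|\ll(m+1)q^{m(1-\epsilon)},$$
which gives both assertions.
\end{proof}

\subsection{Toric periods}
We now combine the global identity with the two local lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Let $v\notin S$. By Lemma \ref{unramified} at $z=0$, the hypothesis of Lemma \ref{Fubini} holds. Evaluating its two sides by Lemma \ref{unramified} and \eqref{localvolumes}, we get
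$$\frac{L(\pi_v,\chi_v,\frac12)}{L(\eta_v,1)^2\,\zeta_v(2)}=\frac{L(\pi_v,\Ad,1)}{\zeta_v(2)^2}\,\alpha_v(\phi_v,\phi_v),$$
which is \eqref{unr}.

Put $\Phi_S=\otimes_{v\in S}\Phi_v$. For $\Re s,\Re z\gg0$, Lemma \ref{unramified} and \eqref{volumes} give
\begin{align*}
\mathcal A(s)&=\frac{\zeta^S(s-1)L^S(\pi,\Ad,s-1)}{\zeta^S(1)^*\zeta^S(2)\,\zeta^S(2s-2)}\int_{C_S}\Phi_S(x,y)|\n(x)|^s\,\Per(y\phi)\overline{\Per(x\phi)}\,dc,\\
\mathcal B(z)&=\frac{L^S(\pi,\chi,\frac12+z)}{L^S(\eta,1)L^S(\eta,1+2z)\,\zeta^S(2+2z)}\prod_{v\in S}\int_{U_v}r_v(u)^{-z}\Phi_v^\natural(u)\langle u\phi_v,\phi_v\rangle\,du.
\end{align*}
The function $x\mapsto\Per(x\phi)$ is bounded, since $\phi$ is bounded and $[T]$ is compact. So the integral over $C_S$ is holomorphic for $\Re s>0$. Each $r_v$ is bounded below, because the component of $(1,1\cdot u)\wedge(j,j\cdot u)$ in $\wedge^2(B\oplus0)$ is a fixed nonzero vector. The integrals over $U_v$ converge absolutely at $z=0$; hence they are holomorphic for $\Re z>0$ and continuous for $\Re z\ge0$.

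Take the residue of $\mathcal A$ at $s=2$, let $z\to0^+$ in $\mathcal B$, and apply Lemma \ref{Fubini} at each $v\in S$. Proposition \ref{global} then says that
\begin{equation}\label{final}
\int_{C_S}\Phi_S(x,y)\,|\n(x)|^2\,\Delta(x,y)\,dc=0,
\end{equation}
where $\Delta$ is the continuous function
$$\Delta(x,y)=\frac{2L^S(\pi,\Ad,1)}{\zeta^S(2)^2}\Per(y\phi)\overline{\Per(x\phi)}-\frac{L^S(\pi,\chi,\frac12)}{L^S(\eta,1)^2\zeta^S(2)}\prod_{v\in S}\alpha_v(y_v\phi_v,x_v\phi_v).$$
At the finite places of $S$ the test function is arbitrary. At the Archimedean places, the left side of \eqref{final} is a tempered distribution in $\otimes_v\Psi_v$, and polynomials times a Gaussian are dense in the Schwartz space. Therefore $\Delta$ vanishes identically. The equation $\Delta(1,1)=0$ is \eqref{formula}.
\end{proof}

\begin{remark}
The paper \cite{Sak2} also records the case of the diagonal torus in $\PGL_2$, due to Hecke, which needs no comparison. Give $T(\oo_v)$ volume one for $v\notin S$. Let $\prod_v\mathcal W_v(a)$ be the Whittaker function of $\phi$ at $\operatorname{diag}(a,1)$, with $\mathcal W_v(1)=1$ for $v\notin S$. Hecke's integral \cite{JL} and the Rankin--Selberg formula for the norm (cf.\ \cite[\S4]{LM}) read
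$$\Per(\phi)=L^S(\pi,\tfrac12)\prod_{v\in S}\int_{k_v^\times}\mathcal W_v\,d^\times a,\qquad\langle\phi,\phi\rangle=\frac{2L^S(\pi,\Ad,1)}{\zeta^S(2)}\prod_{v\in S}\int_{k_v^\times}|\mathcal W_v|^2d^\times a.$$
In the Kirillov model, $\alpha_v(\phi_v,\phi_v)/\langle\phi_v,\phi_v\rangle=|\int\mathcal W_v|^2/\int|\mathcal W_v|^2$. Together these give \eqref{formula} with the factor $L^S(\eta,1)^2$ removed.
\end{remark}

\begin{thebibliography}{GPR87}

\bibitem[CW]{CW} C.-Y. Chuang and F.-T. Wei. Waldspurger formula over function fields. arXiv:1611.02601.

\bibitem[GW]{GW} W.~T. Gan and X.~Wan. Relative character identities and theta correspondence. arXiv:1905.13502.

\bibitem[GPR87]{GPR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis. \emph{Explicit constructions of automorphic $L$-functions}. Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[HS]{HS} H.~Halawi and A.~Segal. Poles, residues and Siegel--Weil identities of degenerate Eisenstein series on split exceptional groups of type $E_n$. arXiv:2312.01686.

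\bibitem[H\"or90]{Hor} L.~H\"ormander. \emph{An introduction to complex analysis in several variables}. Third edition, North-Holland, 1990.

\bibitem[Ich04]{Ich} A.~Ichino. A regularized Siegel--Weil formula for unitary groups. \emph{Math. Z.}, 247:241--277, 2004.

\bibitem[Ike96]{Ike} T.~Ikeda. On the residue of the Eisenstein series and the Siegel--Weil formula. \emph{Compositio Math.}, 103:183--218, 1996.

\bibitem[Jac72]{Jac72} H.~Jacquet. \emph{Automorphic forms on $\GL(2)$, Part II}. Lecture Notes in Math. 278, Springer, 1972.

\bibitem[Jac86]{Jac86} H.~Jacquet. Sur un r\'esultat de Waldspurger. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:185--229, 1986.

\bibitem[JL70]{JL} H.~Jacquet and R.~P. Langlands. \emph{Automorphic forms on $\GL(2)$}. Lecture Notes in Math. 114, Springer, 1970.

\bibitem[KR94]{KR} S.~Kudla and S.~Rallis. A regularized Siegel--Weil formula: the first term identity. \emph{Ann. of Math. (2)}, 140:1--80, 1994.

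\bibitem[Lan76]{Lan} R.~P. Langlands. \emph{On the functional equations satisfied by Eisenstein series}. Lecture Notes in Math. 544, Springer, 1976.

\bibitem[LM15]{LM} E.~Lapid and Z.~Mao. A conjecture on Whittaker--Fourier coefficients of cusp forms. \emph{J. Number Theory}, 146:448--505, 2015.

\bibitem[MW95]{MW} C.~M{\oe}glin and J.-L. Waldspurger. \emph{Spectral decomposition and Eisenstein series}. Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem[Sak13]{Sak1} Y.~Sakellaridis. Beyond endoscopy for the relative trace formula I: local theory. In \emph{Automorphic representations and $L$-functions}, pages 521--590. Tata Inst. Fund. Res., 2013.

\bibitem[Sak19]{Sak2} Y.~Sakellaridis. Beyond endoscopy for the relative trace formula II: global theory. \emph{J. Inst. Math. Jussieu}, 18:347--447, 2019.

\bibitem[Wal85]{Wal} J.-L. Waldspurger. Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie. \emph{Compositio Math.}, 54:173--242, 1985.

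\bibitem[Wen]{Wen} J.~Wen. Waldspurger's formula via a prehomogeneous zeta integral on $F^2\otimes\bigwedge^2F^4$. arXiv:1510.07334.

\bibitem[Xio]{Xio} W.~Xiong. A weak second term identity of the regularized Siegel--Weil formula for unitary groups. arXiv:1205.6025.

\bibitem[YZZ13]{YZZ} X.~Yuan, S.-W. Zhang and W.~Zhang. \emph{The Gross--Zagier formula on Shimura curves}. Ann. of Math. Studies 184, Princeton University Press, 2013.

\end{thebibliography}

\end{document}
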